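\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\R}{\mathsf R}
\newcommand{\Q}{\mathsf Q}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\F}{\mathsf F}
\newcommand{\U}{\mathsf U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\kk}{\mathbb F}
\newcommand{\bS}{\mathbb L}
\newcommand{\ksbar}{\overline{k\mathsf S}}
\newcommand{\FinVect}{\mathsf{FinVect}}
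\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\LRing}{\lambda\text{-}\mathsf{Ring}}
\newcommand{\TRig}{2\text{-}\mathbf{Rig}_{\mathsf h}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}

\title[Splitting and decategorifying 2-rigs]{The splitting principle and the decategorification of 2-rigs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baez, Moeller and Trimble conjectured that any suitably finite object of a
2-rig becomes a direct sum of subline objects in an extension that loses
nothing, either in the category or in its Grothendieck ring. We disprove
this, even for equivariant vector bundles. We then prove that it holds for
every 2-rig if `isomorphic' is replaced by `stably isomorphic', with an
extension that is fully faithful and split injective on all $K$-groups.
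The same methods show that formally inverting the maps of 2-rigs that are
isomorphisms on Grothendieck rings produces exactly the category of
$\lambda$-rings. We also disprove the virtual splitting conjecture of Mazza
and Weibel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic zero. A \define{2-rig} is a symmetric
monoidal $k$-linear category in which finite direct sums exist and
idempotents split. Vector bundles form 2-rigs, as do group representations.
Schur functors act on every 2-rig $\R$, and they make its Grothendieck ring
$K(\R)$ into a $\lambda$-ring \cite{Heinloth,BMT1}. Baez, Moeller and Trimble
\cite{BMT1} explained this through the free 2-rig on one object, $\ksbar$,
whose Grothendieck ring is the ring $\Lambda$ of symmetric functions. They
obtained the plethory $\Lambda$, which governs $\lambda$-rings, by
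decategorifying $\ksbar$.

How much of the theory of $\lambda$-rings comes from 2-rigs in this way? The
first test is the splitting principle. If an element $x$ of a $\lambda$-ring
has $\lambda^i x=0$ for $i>n$, then in some larger $\lambda$-ring it is a sum
of $n$ \define{line elements}, that is, elements killed by all $\lambda^i$
with $i>1$ \cite{AT}. The analogous notions one level up are these
\cite{BMT2,BT}.

\begin{defn}
An object $s$ of a 2-rig is a \define{bosonic subline} if $\Lambda^2s\cong0$
and a \define{fermionic subline} if $S^2s\cong0$. An object $r$ has
\define{finite subdimension} if $\Lambda^{n+1}r\cong0$ or $S^{n+1}r\cong0$ for
some $n$. A map of 2-rigs $E$ \define{splits} $r$ if $E(r)$ is a finite direct
sum of sublines, of either kind.
\end{defn}

The `splitting principle for 2-rigs', conjectured in \cite{BMT2}, says that
every $r\in\R$ of finite subdimension is split by some $E\maps\R\to\R'$ such
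that
\begin{itemize}
\item $E$ is faithful, conservative and essentially injective, and
\item $K(E)\maps K(\R)\to K(\R')$ is injective.
\end{itemize}
That paper proves a version of this for $\ksbar$. In general it fails.

\begin{main}\label{A}
\begin{enumerate}
\item There is a semisimple 2-rig with an object $r$ such that
$\Lambda^3r\cong S^3r\cong0$, and such that any map splitting $r$ has none of
the four properties above.
\item In the 2-rig of $\SL_2$-equivariant vector bundles on a certain singular
affine variety, there are a bundle $r$ of rank two and a nonzero class in the
Grothendieck ring that is killed by every map splitting $r$.
\end{enumerate}
\end{main}

The second example shows that asking for duals does not rescue the conjecture.
What does rescue it is a change in the meaning of `split'. Call two objects
$x,y$ \define{stably isomorphic} if $x\oplus a\cong y\oplus a$ for some $a$,
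or equivalently if $[x]=[y]$ in the Grothendieck ring.

\begin{main}[Stable splitting principle]\label{B}
Let $\R$ be any 2-rig and let $r\in\R$ satisfy $\Lambda^{n+1}r\cong0$. There is
a map of 2-rigs $E\maps\R\to\R'$ such that:
\begin{enumerate}
\item $E(r)$ is stably isomorphic to a direct sum of $n$ bosonic sublines;
\item $E$ is fully faithful, hence conservative and essentially injective;
\item $K_i(E)\maps K_i(\R)\to K_i(\R')$ is split injective for all $i\in\Z$.
\end{enumerate}
If instead $S^{n+1}r\cong0$, the same holds with fermionic sublines.
\end{main}

So a theorem about $\lambda$-rings has lifted to all 2-rigs. Our third theorem
gives a general relation between the two subjects. Let $\TRig$ be the category
of 2-rigs and isomorphism classes of maps. Call a map a
\define{$K$-equivalence} if it induces an isomorphism of Grothendieck rings.

\begin{main}\label{C}
The functor $K\maps\TRig\to\LRing$ is the localization of $\TRig$ at the
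$K$-equivalences. That is:
\begin{enumerate}
\item any functor $\Phi\maps\TRig\to\mathsf X$ that inverts $K$-equivalences is
isomorphic to $\Psi\circ K$ for some $\Psi\maps\LRing\to\mathsf X$;
\item for any $\Psi,\Psi'\maps\LRing\to\mathsf X$, every natural transformation
$\Psi K\Rightarrow\Psi'K$ comes from a unique one $\Psi\Rightarrow\Psi'$.
\end{enumerate}
\end{main}

In other words, one could define $\lambda$-rings as 2-rigs taken up to
$K$-equivalence. The plethory found in \cite{BMT1} accounts for everything
that survives decategorification.

Theorems \ref{B} and \ref{C} rest on a way of killing a class $[z]\in K(\R)$.
Setting $z\cong0$ can destroy too much: if $z$ has a dual and invertible
dimension, then the unit object is a summand of $z\otimes z^*$, and the whole
2-rig collapses. Instead we adjoin an object that behaves like
$z\oplus z\oplus\cdots$. The resulting 2-rig $\R[z^\infty]$ contains $\R$ as a
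full subcategory. Its $K$-theory spectrum turns out to be obtained from that
of $\R$ by coning off $\lambda^1[z],\lambda^2[z],\dots$ and doing nothing else.

Infinite sums have long been used to kill $K$-theory, notably in the cone and
suspension rings of Karoubi and Wagoner \cite{Wagoner}. The closest work we
know is by Ramzi, Sosnilo and Winges, who use such cones to realize every
spectrum as the $K$-theory of a stable $\infty$-category \cite{RSW1}, and who
exhibit localizing motives as a localization of stable $\infty$-categories
\cite{RSW2}. Earlier results in this spirit are due to Thomason
\cite{Thomason95} and, answering a question of Khovanov, to Barwick, Glasman,
Hoyois, Nardin and Shah \cite{BGHNS}. These results categorify additive
structure. In a 2-rig, adjoining one object also adjoins all its Schur
functors, and our main task is to control these. For this we use the symmetric
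powers of categories studied by Ganter and Kapranov \cite{GK}.

\subsection*{Outline of the paper}

Section \ref{sec:counter} proves Theorem \ref{A}, and is independent of the
rest. In Section \ref{sec:absorb} we adjoin an object $a$ with
$a\cong z\oplus a$ to a 2-rig, in two different ways, and describe the
morphisms of the result. In Section \ref{sec:K} we compute the $K$-theory of
$\R[z^\infty]$. Section \ref{sec:split} proves Theorem \ref{B}. It also shows
that the finiteness hypothesis cannot be weakened to Schur-finiteness, by
disproving a conjecture of Mazza and Weibel \cite{MW}. Section \ref{sec:loc}
proves Theorem \ref{C}.

\subsection*{Notation}

All 2-rigs are small, and maps between them are symmetric monoidal linear
functors. The unit object is $I$, and $S_\mu$ is the Schur functor of the
partition $\mu$. We write $\C\boxtimes\D$ for the Cauchy completion of the
tensor product of linear categories; on 2-rigs this is the coproduct
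\cite{BMT1}. An algebra is identified with its category of finitely generated
projective modules. We have $\Lambda=\Z[e_1,e_2,\dots]=\Z[h_1,h_2,\dots]$, and
this is the free $\lambda$-ring on one generator. All $K$-theory is taken with
respect to direct sums, and $K=K_0$.

\section{Two counterexamples}\label{sec:counter}

\subsection{A semisimple example}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $x$ generate $\ksbar$. By the Pieri rule, the objects $S_\mu x$ with
$\mu\not\subseteq(2,1)$ span a tensor ideal. Let $\R$ be the quotient and $r$
the image of $x$. Then $\R$ is semisimple, with simple objects $I$, $r$,
$S^2r$, $\Lambda^2r$ and $S_{(2,1)}r$. In particular
$\Lambda^3r\cong S^3r\cong0$.

Suppose $E(r)\cong s_1\oplus\dots\oplus s_m$ with each $s_i$ a subline. We claim
that every triple product of the $s_i$ is a summand of $S^3E(r)$ or of
$\Lambda^3E(r)$. A product of three distinct $s_i$ is a summand of both. The
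products $s_i^{\otimes2}\otimes s_j$ with $j\ne i$, and $s_i^{\otimes3}$, are
summands of $S^3E(r)$ when $s_i$ is bosonic and of $\Lambda^3E(r)$ when $s_i$ is
fermionic. Hence $E(r)^{\otimes3}\cong0$, and $E$ kills $S_{(2,1)}r$. This
object is nonzero and has nonzero class, so all four properties fail.
\end{proof}

\subsection{An example with vector bundles}

The idea is to find the failure among traces, and then to use a cusp to carry
it into the Grothendieck ring. For a linear category $\C$, let $\Tr(\C)$ be the
quotient of $\bigoplus_c\End(c)$ by the relations $\tr(uv)=\tr(vu)$.

Let $G=\SL_2$, with standard representation $V$. Let $W=S^3V$, with its
invariant symplectic form $\omega$. Let $\B$ be the 2-rig of $G$-equivariant
vector bundles on $W\times W$, and let $r$ be the bundle with constant fibre
$V$. The invariant function $f=\omega(w,w')$ is an endomorphism of $I$. It
factors as
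\[
I\xrightarrow{\;w\;}S^3r\xrightarrow{\;\omega(-,w')\;}I .
\]
Put
\[
\xi=\tr(f\cdot1_{S^2r})-\tr(f\cdot1_r)-\tr(f\cdot1_I)\in\Tr(\B).
\]

\begin{lem}\label{lem:dies}
If $E\maps\B\to\R'$ splits $r$, then $\xi$ maps to zero in $\Tr(\R')$.
\end{lem}

\begin{proof}
Write $E(r)\cong\bigoplus s_i$. Then $I\cong\Lambda^2E(r)$ is the sum of the
objects $\Lambda^2s_i$ and $s_i\otimes s_j$ for $i<j$. The corresponding
idempotents of $\End(I)$ decompose $\R'$ as a finite product. So we may assume
that $\R'\ne0$ and that one of these summands is $I$.

No fermionic $s_i$ is invertible, since $s_i^{\otimes3}$ would be a summand of
$\Lambda^3E(r)\cong0$. Thus $s_i\otimes s_j\cong I$ for two bosonic sublines.
Every other $s_l\cong s_i\otimes s_j\otimes s_l$ is a summand of
$\Lambda^3E(r)$, and so vanishes. Hence $E(r)\cong s\oplus s^{-1}$ with $s$
invertible and bosonic.

Now $S^3E(r)$ is the sum of the powers $s^m$ for $m=\pm1,\pm3$. Therefore
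$E(f)=\sum f_m$, where $f_m=v_mu_m$ factors through $s^m$. The symmetry of
$s^m\otimes s^m$ is the identity, so $u_mv_m=f_m\cdot1_{s^m}$. Tensoring makes
$\Tr(\R')$ a module over $\Z[s,s^{-1}]$, and we have just shown that
$(s^m-1)\tr(f_m)=0$. The image of $\xi$ is
\[
(s^2+s^{-2}-s-s^{-1})\sum_m\tr(f_m)=s^{-2}(s-1)(s^3-1)\sum_m\tr(f_m)=0.
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lives}
The element $\xi\in\Tr(\B)$ is nonzero.
\end{lem}

\begin{proof}
Let $J\subseteq G\times W\times W$ be the scheme defined by $gw=w$ and
$gw'=w'$. An endomorphism $\varphi$ of an equivariant bundle gives a function
on $J$, namely the trace of $g\circ\varphi$ on the fibre over $(w,w')$. This
defines a linear map $\Tr(\B)\to\mathcal O(J)$. It sends $\xi$ to
$(\chi-2)(\chi+1)\,\omega(w,w')$, where $\chi$ is the trace of $g$ on $V$.

Suppose this function vanishes. Complete at $g=1$ and write $g=\exp X$ with
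$X\in\mathfrak{sl}_2$. The operator $(\exp X-1)/X$ on $W$ is invertible, so the
ideal of $J$ is generated by the coordinates of $Xw$ and $Xw'$. This ideal is
homogeneous in each of $X$, $w$ and $w'$. It therefore contains the lowest term
of our function, which is $-3\det(X)\,\omega(w,w')$. Averaging over $G$, we get
\[
\det(X)\,\omega(w,w')=b_1(Xw,X,w')+b_2(Xw',X,w)
\]
for invariant trilinear forms $b_1,b_2$ on $W\times\mathfrak{sl}_2\times W$. By
the Clebsch--Gordan rule, every such form is a multiple of
$(y,X,y')\mapsto\omega(y,Xy')$. So the left side is a multiple of
$\omega(Xw,Xw')=-\omega(X^2w,w')$. It follows that $X^2$ acts on $W$ as a
scalar. But for $X=\operatorname{diag}(1,-1)$ it has eigenvalues $1$ and $9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Let $O=k[t^2,t^3]$ and $\R=\B\boxtimes O$. Since $G$ is linearly reductive, $\R$
is the 2-rig of equivariant vector bundles on
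$W\times W\times\operatorname{Spec}O$.

The ring $O$ is the pullback of $k\to k[\varepsilon]\leftarrow k[t]$, where
$\varepsilon^2=0$. For any linear category $\C$, Milnor's Mayer--Vietoris
sequence \cite[\S3]{Milnor}, applied to the endomorphism rings of $\C$, gives a
natural exact sequence
\[
K_1(\C)\oplus K_1(\C\boxtimes k[t])\longrightarrow
K_1(\C\boxtimes k[\varepsilon])\xrightarrow{\;\partial\;}K(\C\boxtimes O).
\]
The identity $[1+\varepsilon uv]=[1+\varepsilon vu]$ in $K_1$ shows that
$\beta(\tr\varphi)=\partial[1+\varepsilon\varphi]$ defines a natural
homomorphism $\beta\maps\Tr(\C)\to K(\C\boxtimes O)$. There is also a
homomorphism
\[
K_1(\C\boxtimes k[\varepsilon])\to\Tr(\C),\qquad
[\alpha_0+\varepsilon\alpha_1]\mapsto\tr(\alpha_0^{-1}\alpha_1),
\]
which kills $K_1(\C)$ and sends $[1+\varepsilon\varphi]$ to $\tr\varphi$. So
$\beta$ is injective whenever $K_1(\C)\to K_1(\C\boxtimes k[t])$ is onto. This
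holds for $\C=\B$, by homotopy invariance of the equivariant $K$-theory of
smooth varieties \cite{Thomason87}. Thus $\beta(\xi)\ne0$ in $K(\R)$, by Lemma
\ref{lem:lives}.

Suppose $E\maps\R\to\R'$ splits $r$, and let $E_0$ be its restriction to $\B$.
Then $E$ factors through
$E_0\boxtimes O\maps\B\boxtimes O\to\R'\boxtimes O$. By Lemma \ref{lem:dies}
and the naturality of $\beta$, this functor kills $\beta(\xi)$.
\end{proof}

\section{Adjoining absorbing objects}\label{sec:absorb}

Let $\Gamma$ be the algebra of $\N\times\N$ matrices over $k$ with finitely
many nonzero entries in each row and each column. The matrix units
$m_{\alpha\beta}$ span an ideal $M$, and we put $\Sigma=\Gamma/M$. Let
$u\in\Gamma$ be the shift and $v$ its transpose. They generate the
\define{Toeplitz algebra} $\mathcal T$, which is presented by the single
relation $vu=1$. It contains $M$, with $m_{00}=1-uv$, and
$\mathcal T/M\cong k[t,t^{-1}]$. In this section $T$ is either $\mathcal T$ or
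$\Gamma$, and $\overline T=T/M$.

\begin{defn}
For an object $z$ of a 2-rig $\R$, let $\R[z;T]$ be the 2-rig obtained by
freely adjoining an object $a$, an algebra homomorphism $T\to\End(a)$, and
morphisms $i\maps z\to a$ and $p\maps a\to z$ with $pi=1$ and $ip=m_{00}$. We
write
\[
\R[z^\infty]=\R[z;\Gamma],\qquad \R\{z\}=\R[z;\mathcal T].
\]
\end{defn}

To build $\R[z;T]$, present a symmetric monoidal linear category by these
generators and relations and take its Cauchy completion. In both cases
$(i,u)\maps z\oplus a\to a$ is an isomorphism with inverse $(p,v)$, so $[z]=0$.
For $T=\mathcal T$ this isomorphism is all that we have adjoined. We need both
versions: the $K$-theory of $\R[z^\infty]$ is easier to compute, while maps out
of $\R\{z\}$ are easier to construct.

For an algebra $A$, let $\Sym(A)$ be the free 2-rig on an object $b$ with a
homomorphism $A\to\End(b)$. It is the direct sum of the linear categories
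$\Sym^n(A)=A^{\otimes n}\rtimes S_n$ generated by the objects $b^{\otimes n}$.
For example, $\Sym(k)=\ksbar$.

\subsection{A normal form for morphisms}

Put $i_\alpha=m_{\alpha0}i$ and $p_\beta=p\,m_{0\beta}$. Choose a basis
$(t_\sigma)$ for a linear complement of $M$ in $T$. A \define{pattern} $\pi$
from $m$ to $n$ consists of:
\begin{itemize}
\item a bijection between subsets $P\subseteq\{1,\dots,m\}$ and
$P'\subseteq\{1,\dots,n\}$, whose common size we call $|\pi|$;
\item a label $\sigma$ for each matched pair;
\item a label in $\N$ for each unmatched input and each unmatched output.
\end{itemize}
Given a morphism
$f\maps r\otimes z^{\otimes(m-|\pi|)}\to r'\otimes z^{\otimes(n-|\pi|)}$ in
$\R$, we define
\[
[\pi,f]\maps r\otimes a^{\otimes m}\to r'\otimes a^{\otimes n}
\]
as follows. Each matched input is sent to its partner by $t_\sigma$. We apply
$p_\beta$ to each unmatched input with label $\beta$, then apply $f$, and then
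apply $i_\alpha$ to reach each unmatched output with label $\alpha$.

\begin{lem}\label{lem:normal}
Every morphism $r\otimes a^{\otimes m}\to r'\otimes a^{\otimes n}$ in $\R[z;T]$
has a unique expression as a finite sum $\sum_\pi[\pi,f_\pi]$.
\end{lem}

\begin{proof}
Since $m_{\alpha\beta}=i_\alpha p_\beta$, the span of the $[\pi,f]$ contains all
the generating morphisms. It is closed under tensor products and symmetries.
When we compose two such morphisms, each middle copy of $a$ carries one of four
products:
\begin{itemize}
\item $t_\sigma t_\tau$, a linear combination of $t$'s and products
$i_\alpha p_\beta$;
\item $t_\sigma i_\alpha$, a linear combination of $i$'s, since columns are
finite;
\item $p_\beta t_\sigma$, a linear combination of $p$'s, since rows are finite;
\item $p_\beta i_\alpha=\delta_{\alpha\beta}1_z$.
\end{itemize}
After these substitutions, everything lying between the $p$'s and the $i$'s is a
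single morphism of $\R$. So the span is closed under composition, which proves
existence.

For uniqueness, work in the Ind-completion of $\R\boxtimes\Sym(\overline T)$.
Its tensor product distributes over infinite direct sums. Let $T$ act on
$z^{\oplus\N}\oplus b$ by matrices on the first summand and through
$\overline T$ on the second. The image of $m_{00}$ is $z$, so we get a symmetric
monoidal functor out of $\R[z;T]$ that sends $a$ to $z^{\oplus\N}\oplus b$.

Suppose $\sum[\pi,f_\pi]=0$, and choose $\pi$ with $f_\pi\ne0$ and $j=|\pi|$ as
large as possible. This pattern picks out a summand of
$(z^{\oplus\N}\oplus b)^{\otimes m}$: take $b$ at the matched positions, and the
copy of $z$ named by the label at each other position. It picks out a summand of
the target in the same way. Consider the component of our sum between these two
summands. Every $p_\beta$ kills $b$, and $j$ is maximal. So only those patterns
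$\rho$ contribute that have the same sets $P,P'$ and the same unmatched labels
as $\pi$. The component is
\[
\sum_\rho f_\rho\otimes\theta_\rho\in
\R(r\otimes z^{\otimes(m-j)},r'\otimes z^{\otimes(n-j)})\otimes
\big(\overline T^{\otimes j}\rtimes S_j\big),
\]
where $\theta_\rho$ is formed from the bijection and the labels $\sigma$ of
$\rho$. The $\theta_\rho$ are linearly independent. So $f_\pi=0$, a
contradiction.
\end{proof}

\subsection{The filtration by degree}

Let $\KK(\C)$ be the nonconnective $K$-theory spectrum of a linear category
$\C$, with homotopy groups $K_i(\C)$. We use the following standard facts.

\begin{enumerate}
\item[(K1)] $\KK$ is invariant under Cauchy completion, preserves filtered
colimits and direct sums of categories, and turns direct sums of functors into
sums of maps \cite{Schlichting,Weibel}.
\item[(K2)] $\KK$ is lax symmetric monoidal for $\boxtimes$. This follows from
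\cite{BGT} by passing to perfect complexes. So it takes 2-rigs to commutative
ring spectra, and module categories to module spectra.
\item[(K3)] Let $\A\subseteq\U$ be a full additive subcategory. Suppose each
$y\in\U$ has a directed family of decompositions $y=y_N\oplus y^N$ with
$y_N\in\A$, compatible with direct sums. Suppose that every morphism between $y$
and an object of $\A$, in either direction, factors through some $y_N$ via these
decompositions. Then $\KK(\A)\to\KK(\U)\to\KK(\U/\A)$ is a cofibre sequence,
where $\U/\A$ is the quotient by the morphisms that factor through $\A$. This is
the theorem on Karoubi filtrations \cite{CP}.
\end{enumerate}

Let $\F_n\subseteq\R[z;T]$ be the full Cauchy complete subcategory generated by
the objects $r\otimes a^{\otimes m}$ with $m\le n$. Each $\F_n$ is a module
category over $\R$, and their union is $\R[z;T]$.

\begin{prop}\label{prop:filtration}
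The functor $\R\to\F_0$ is an equivalence, so $\R\to\R[z;T]$ is fully faithful.
For $n\ge1$ and any linear category $\C$ there is a cofibre sequence of
$\KK(\R)$-modules, natural in $(\R,z)$,
\[
\KK(\F_{n-1}\boxtimes\C)\to\KK(\F_n\boxtimes\C)\to
\KK(\R\boxtimes\Sym^n(\overline T)\boxtimes\C).
\]
The second map is induced by a functor sending $r\otimes a^{\otimes n}$ to
$r\boxtimes b^{\otimes n}$.
\end{prop}

\begin{proof}
The first claim is the case $m=n=0$ of Lemma \ref{lem:normal}.

Let $\U$ consist of the finite sums of objects of $\F_{n-1}$ and objects
$r\otimes a^{\otimes n}$. The idempotent $q_N=\sum_{\alpha<N}m_{\alpha\alpha}$
splits $a$ as $z^{\oplus N}\oplus a^N$, and $a^N\cong a$ by a power of the
shift. Thus
\[
r\otimes a^{\otimes n}=y_N\oplus\big(r\otimes(a^N)^{\otimes n}\big),
\qquad y_N\in\F_{n-1}.
\]
A pattern from $m<n$ to $n$ has an unmatched output, so the corresponding
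morphism is killed by $(1-q_N)^{\otimes n}$ for large $N$. The same holds in the
opposite direction. Hence (K3) applies to $\F_{n-1}\subseteq\U$.

The morphisms $r\otimes a^{\otimes n}\to r'\otimes a^{\otimes n}$ that factor
through $\F_{n-1}$ are exactly the sums of $[\pi,f]$ with $|\pi|<n$. By Lemma
\ref{lem:normal}, the quotient hom-space is
$\R(r,r')\otimes(\overline T^{\otimes n}\rtimes S_n)$. So the Cauchy completion
of $\U/\F_{n-1}$ is $\R\boxtimes\Sym^n(\overline T)$, as a module category over
$\R$. The whole argument is unchanged if we tensor all hom-spaces with those of
$\C$.
\end{proof}

\section{The $K$-theory of infinite sums}\label{sec:K}

Put $\kk=\KK(\FinVect)$ and $\bS=\KK(\ksbar)$. As a linear category, $\ksbar$ is
a direct sum of copies of $\FinVect$. Hence $\pi_*\bS=\pi_*\kk\otimes\Lambda$.

\subsection{The universal case}

Comparing universal properties gives
\[
\ksbar[x^\infty]\simeq\Sym(\Gamma),
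\]
where the generator $x$ of $\ksbar$ corresponds to the image of $m_{00}$. We
first show that the Eilenberg swindle works on all symmetric powers. The tool is
the coaddition of \cite{BMT1}.

\begin{lem}\label{lem:swindle}
For $n\ge1$ and any linear category $\C$, we have
$\KK(\C\boxtimes\Sym^n(\Gamma))\simeq0$.
\end{lem}

\begin{proof}
A bijection $\N\times\N\cong\N$ gives an endomorphism of $\Gamma$ that sends a
matrix to the block sum of infinitely many copies of it. Let $b^\sharp$ be the
generator $b\in\Sym(\Gamma)$ with its action twisted by this endomorphism. A
bijection $\N\sqcup(\N\times\N)\cong\N\times\N$ that inserts one more block gives
an isomorphism $b\oplus b^\sharp\cong b^\sharp$ respecting the actions of
$\Gamma$.

Let $F$ be the endomorphism of the 2-rig $\Sym(\Gamma)$ with $F(b)=b^\sharp$. By
the universal property, $F$ is isomorphic to the composite
\[
\Sym(\Gamma)\xrightarrow{\;\alpha\;}\Sym(\Gamma)\boxtimes\Sym(\Gamma)
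\xrightarrow{\;1\boxtimes F\;}\Sym(\Gamma)\boxtimes\Sym(\Gamma)
\xrightarrow{\;\otimes\;}\Sym(\Gamma),
\]
where $\alpha(b)=(b\boxtimes I)\oplus(I\boxtimes b)$. In degree $n$, this says
that $F\cong1\oplus F\oplus F'$, where $F'$ is a sum of functors factoring through
$\Sym^j(\Gamma)\boxtimes\Sym^{n-j}(\Gamma)$ with $0<j<n$. By induction on $n$,
$F'$ acts as zero on $K_*(\C\boxtimes\Sym^n(\Gamma))$. So $F_*=1+F_*$ on these
groups, and they vanish.
\end{proof}

Say a linear category $\C$ is \define{K\"unneth} if
\[
\KK(\D)\otimes_\kk\KK(\C)\to\KK(\D\boxtimes\C)
\]
is an equivalence for every linear category $\D$. Any direct sum of copies of
$\FinVect$ is K\"unneth, and so is the $\boxtimes$-product of two K\"unneth
categories.

\begin{lem}\label{lem:kunneth}
Each $\Sym^n(\Sigma)$ is K\"unneth.
\end{lem}

\begin{proof}
Use induction on $n$, the case $n=0$ being clear. Grade
$\ksbar[x^\infty]\simeq\Sym(\Gamma)$ by giving both $x$ and $a$ degree one. The
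cofibre sequences of Proposition \ref{prop:filtration} split according to this
grading. In degree $n$ they give a finite filtration of
$\KK(\D\boxtimes\Sym^n(\Gamma))$ with layers
\[
\KK(\D\boxtimes\Rep(S_{n-j})\boxtimes\Sym^j(\Sigma)),\qquad0\le j\le n.
\]
The K\"unneth maps respect this filtration. They are equivalences on the layers
with $j<n$ by induction. The K\"unneth map for $\Sym^n(\Gamma)$ is an
equivalence, since both sides vanish by Lemma \ref{lem:swindle}. So the
K\"unneth map is an equivalence on the last layer too.
\end{proof}

\subsection{The general case}

An object $z\in\R$ gives a map $\ksbar\to\R$, and so a map of commutative ring
spectra $\bS\to\KK(\R)$. In particular, the object $0\in\FinVect$ gives
$\bS\to\kk$.

\begin{thm}\label{thm:formula}
For every 2-rig $\R$ and every $z\in\R$, there is an equivalence of commutative
$\KK(\R)$-algebras, natural in $(\R,z)$,
\[
\KK(\R[z^\infty])\simeq\KK(\R)\otimes_\bS\kk .
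\]
\end{thm}

\begin{proof}
The map $\ksbar\to\R$ extends to $\Sym(\Gamma)\to\R[z^\infty]$. This gives a map
\[
\KK(\R)\otimes_\bS\KK(\Sym(\Gamma))\to\KK(\R[z^\infty]),
\]
which respects the filtrations of Proposition \ref{prop:filtration}. On the
$n$th layer it is
\[
\KK(\R)\otimes_\bS\KK(\ksbar\boxtimes\Sym^n(\Sigma))\to
\KK(\R\boxtimes\Sym^n(\Sigma)).
\]
By Lemma \ref{lem:kunneth}, the natural maps from
$\KK(\R)\otimes_\kk\KK(\Sym^n(\Sigma))$ to both sides are equivalences. So our
map is an equivalence on every layer, and hence on the union.

Finally, the 2-rig map $\Sym(\Gamma)\to\FinVect$ with $b\mapsto0$ sends $x$ to
$0$. It is an equivalence on $\KK$ by Lemma \ref{lem:swindle}.
\end{proof}

To use this formula we need a little notation. Let $\mathbb E$ be a commutative
ring spectrum and let $c_1,c_2,\ldots\in\pi_0\mathbb E$. Define
$\mathbb E/(c_1,\dots,c_n)$ inductively as the cofibre of multiplication by
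$c_n$ on $\mathbb E/(c_1,\dots,c_{n-1})$, and let $\mathbb E/(c_1,c_2,\dots)$ be
the colimit. This module is compatible with extension of scalars. If the $c_j$
form a regular sequence on $\pi_*\mathbb E$, its homotopy is
$(\pi_*\mathbb E)/(c_1,c_2,\dots)$.

\begin{lem}\label{lem:extend}
Let $\mathbb E\to\mathbb E'$ be a map of commutative ring spectra that sends
every $c_j$ to zero. Then each $\mathbb E$-module map $\mathbb E\to\mathbb E'$
extends to $\mathbb E/(c_1,c_2,\dots)$.
\end{lem}

\begin{proof}
Multiplication by $c_n$ on $\mathbb E'$ is null as a map of $\mathbb E'$-modules,
hence as a map of $\mathbb E$-modules. So we can extend over one cofibre at a
time, and then pass to the colimit.
\end{proof}

\begin{cor}\label{cor:cone}
Let $(c_j)$ be either of the sequences $(e_j)$ and $(h_j)$ in $\Lambda$, and let
$c_j(z)\in K(\R)$ be the class of $\Lambda^jz$ or $S^jz$ respectively. Then
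\[
\KK(\R[z^\infty])\simeq\KK(\R)/(c_1(z),c_2(z),\dots)
\]
as $\KK(\R)$-modules, compatibly with the maps from $\KK(\R)$. If $K_i(\R)=0$ for
all $i<0$, then the same holds for $\R[z^\infty]$, and
\[
K(\R[z^\infty])=K(\R)/(\lambda^1[z],\lambda^2[z],\dots).
\]
\end{cor}

\begin{proof}
Lemma \ref{lem:extend} gives a map $\bS/(c_1,c_2,\dots)\to\kk$. It is an
equivalence because $\pi_*\bS=\pi_*\kk[c_1,c_2,\dots]$. Now apply Theorem
\ref{thm:formula}. The last sentence follows from the long exact sequences of
the successive cofibres.
\end{proof}

\subsection{Two consequences}

Say a 2-rig \define{has negatives} if $-1$ is the class of an object. Every
element of its Grothendieck ring is then the class of an object. Put
\[
\R^+=\R\boxtimes\ksbar[(I\oplus x)^\infty].
\]

\begin{prop}\label{prop:plus}
The 2-rig $\R^+$ has negatives. The natural map $\R\to\R^+$ is fully faithful,
and it induces an equivalence on $\KK$.
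\end{prop}

\begin{proof}
We have $\R^+\simeq(\R\boxtimes\ksbar)[(I\oplus x)^\infty]$. So $[x]=-1$, and
full faithfulness follows from Proposition \ref{prop:filtration}. Also
$K_*(\R\boxtimes\ksbar)=K_*(\R)[e_1,e_2,\dots]$. With $e_0=1$, the elements
$\lambda^j(1+[x])=e_j+e_{j-1}$ are another system of polynomial generators. They
form a regular sequence with quotient $K_*(\R)$, so Corollary \ref{cor:cone}
finishes the proof.
\end{proof}

\begin{prop}\label{prop:realize}
Suppose $K_i(\R)=0$ for all $i<0$, as is the case when $\R$ is semisimple. Then
every map of $\lambda$-rings $K(\R)\to L$ is induced by a fully faithful map
$\R\to\R'$, where $\R'$ has negatives and $K(\R')\cong L$.
\end{prop}

\begin{proof}
Let $\R_1$ be obtained from $\R$ by freely adjoining an object $x_\ell$ for each
$\ell\in L$. Its negative $K$-groups vanish, and $K(\R_1)$ is the $\lambda$-ring
obtained from $K(\R)$ by freely adjoining the elements $[x_\ell]$. Extend the
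given map to a surjection $\phi\maps K(\R_1)\to L$ by $[x_\ell]\mapsto\ell$.

Every element of $\ker\phi$ is a difference of classes of objects that lie in
$\ker\phi$. Indeed, if $\phi[y]=\phi[y']=\ell$, then $y\oplus x_{-\ell}$ and
$y'\oplus x_{-\ell}$ are such objects. Well-order the objects $z\in\R_1$ with
$\phi[z]=0$, and adjoin $z^\infty$ for each in turn, taking unions at limit
ordinals. By Corollary \ref{cor:cone} and (K1), the Grothendieck ring of the
resulting 2-rig $\R'$ is the quotient of $K(\R_1)$ by all the $\lambda^j[z]$.
This is $K(\R_1)/\ker\phi\cong L$. Every step is fully faithful, and
$[x_{-1}]=-1$.
\end{proof}

\section{The stable splitting principle}\label{sec:split}

\subsection{Objects of finite subdimension}

Recall the argument for $\lambda$-rings. The ring $\Z[s_1,\dots,s_n]$ is free
over its subring of symmetric polynomials, with a basis of $n!$ elements
containing $1$. So extension of scalars along this inclusion is injective. If
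$\R$ has no negative $K$-groups, Proposition \ref{prop:realize} lifts that
extension to 2-rigs. To treat all $\R$, we repeat the argument with spectra.

\begin{proof}[Proof of Theorem \ref{B}]
Let $c_j=e_j$ in the bosonic case and $c_j=h_j$ in the fermionic case. The
hypothesis gives $c_j(r)=0$ for all $j>n$.

Let $\A$ be the 2-rig of finite-dimensional $\N^n$-graded vector spaces. In the
fermionic case, give it the symmetry with Koszul signs for the total degree. The
lines $s_1,\dots,s_n$ placed in the $n$ basic degrees are sublines of the
required kind. Put $s=s_1\oplus\dots\oplus s_n$. In both cases
\[
\sum_j c_j(s)t^j=\prod_{l=1}^n(1+s_lt)
\]
in $K(\A)[t]$, where $K(\A)=\Z[s_1,\dots,s_n]$.

Let $w$ be the object of class $-1$ supplied by Proposition \ref{prop:plus}.
Define
\[
\R'=(\R^+\boxtimes\A)[z^\infty],\qquad z=r\oplus(w\otimes s),
\]
and let $E\maps\R\to\R'$ be the evident map. It is fully faithful by
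Propositions \ref{prop:filtration} and \ref{prop:plus}. In $K(\R')$ we have
$[E(r)]-[s]=[z]=0$, so $E(r)$ is stably isomorphic to $s$. It remains to prove
(3).

Apply the same construction to the generator $x\in\ksbar$, and call the result
$\U$. We have
\[
K_*(\ksbar^{\,+}\boxtimes\A)=\pi_*\kk[s_1,\dots,s_n,c_1,c_2,\dots],\qquad
\sum_jc_j(z)t^j=\frac{\sum_jc_jt^j}{\prod_l(1+s_lt)} .
\]
Thus $c_j(z)$ is $c_j$ plus a polynomial in the $s_l$ and in
$c_1,\dots,c_{j-1}$. These elements form a regular sequence, so Corollary
\ref{cor:cone} gives
\[
K_*(\U)=\pi_*\kk[s_1,\dots,s_n].
\]
The map $\bS\to\KK(\U)$ defined by $x$ sends $c_j$ to the $j$th elementary
symmetric polynomial in the $s_l$. In particular it kills $c_j$ for $j>n$.

Let $\bS_n=\bS/(c_{n+1},c_{n+2},\dots)$, so that
$\pi_*\bS_n=\pi_*\kk[c_1,\dots,c_n]$. Choose a basis of $\Z[s_1,\dots,s_n]$ over
the symmetric polynomials whose first element is $1$. Each basis element is a
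module map $\bS\to\KK(\U)$, which extends to $\bS_n$ by Lemma \ref{lem:extend}.
Together these give a map
\[
\bS_n^{\oplus n!}\to\KK(\U).
\]
It is an isomorphism on homotopy groups, and so an equivalence of
$\bS$-modules.

Now make $\KK(\R)$ into an $\bS$-algebra using $r$. Since $\A$ is K\"unneth,
Proposition \ref{prop:plus} gives
\[
\KK(\R^+\boxtimes\A)\simeq\KK(\R)\otimes_\kk\KK(\A)\simeq
\KK(\R)\otimes_\bS\KK(\ksbar^{\,+}\boxtimes\A).
\]
The object $z$ used for $\R'$ is the image of the one used for $\U$. So Theorem
\ref{thm:formula}, applied to both, yields
\[
\KK(\R')\simeq\KK(\R)\otimes_\bS\KK(\U)\simeq
\big(\KK(\R)/(c_{n+1}(r),c_{n+2}(r),\dots)\big)^{\oplus n!}.
\]
Under this equivalence $\KK(E)$ is the canonical map into the first summand. The
elements $c_j(r)$ with $j>n$ are zero. By Lemma \ref{lem:extend}, the identity of
$\KK(\R)$ therefore extends over that summand. This gives a retraction of
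$\KK(E)$.
\end{proof}

The proof used only that $c_j(r)=0$ in $K(\R)$ for $j>n$. Applying the theorem
twice, we can also stably split any object $r_+\oplus r_-$ with
$\Lambda^{m+1}r_+\cong S^{n+1}r_-\cong0$.

\subsection{Schur-finite objects}

Can we go on to objects killed by an arbitrary Schur functor? The corresponding
question for $\lambda$-rings was raised by Mazza and Weibel \cite{MW}. They call
an element $x$ \define{Schur-finite} if there is a partition $\nu$ such that
$s_\mu(x)=0$ for all $\mu\supseteq\nu$, where $s_\mu$ is the Schur function.
Their `virtual splitting principle' is the conjecture that such an $x$ becomes a
difference of two finite sums of line elements in some larger $\lambda$-ring.
They proved it for reduced $\lambda$-rings.

\begin{prop}
The virtual splitting principle is false. Moreover, there is a 2-rig with an
object $r$ such that $S_{(2,2)}r\cong0$, for which no map $E$ with $K(E)$
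injective makes $E(r)$ stably isomorphic to a finite sum of sublines.
\end{prop}

\begin{proof}
Let $\Lambda_{>0}$ be the ideal of elements of positive degree. Let $J$ be the
ideal generated by $\Lambda_{>0}^2$ and the $e_i$ for which $i$ is not a power
of $2$. The identity
\[
\lambda^j(fg)=\sum_{|\mu|=j}s_\mu(f)s_{\mu'}(g)
\]
shows that $\Lambda_{>0}^2$ is closed under the operations $\lambda^j$ for
$j\ge1$. The element $\lambda^j(e_i)$ is homogeneous of degree $ij$, so modulo
$\Lambda_{>0}^2$ it is a multiple of $e_{ij}$. If $i$ is not a power of $2$, then
neither is $ij$. Hence $L=\Lambda/J$ is a $\lambda$-ring, with $\Z$-basis
$1,e_1,e_2,e_4,e_8,\dots$.

Let $x=e_1\in L$. If $\mu\supseteq(2,2)$, Giambelli's formula
\cite[I.3]{Macdonald} writes $s_\mu$ as a determinant of size at least two with
entries in $\Lambda_{>0}$. So $s_\mu(x)=0$, and $x$ is Schur-finite. Suppose that
$x=\sum\ell_i-\sum_{j=1}^N\ell_j'$ for line elements in a larger $\lambda$-ring.
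Then
\[
\Big(\sum_i\lambda^i(x)t^i\Big)\prod_{j=1}^N(1+\ell'_jt)
\]
is a polynomial. So for large $i$, the element $\lambda^ix$ is a linear
combination of $\lambda^{i-1}x,\dots,\lambda^{i-N}x$. When $i$ is a large power
of $2$, these $N$ elements vanish but $\lambda^ix$ does not. This is a
contradiction.

For the second claim, let $\R_0$ be the quotient of $\ksbar$ by the Schur
functors $S_\mu$ with $\mu\supseteq(2,2)$, and let $r$ be its generator. The map
$\Lambda\to L$ factors through $K(\R_0)$. By Proposition \ref{prop:realize} there
is a map $\R_0\to\R$ with $K(\R)=L$ and $[r]=x$. If $s$ is a bosonic subline then
$[s]$ is a line element, and if $s$ is fermionic then $-[s]$ is one. So the first
claim implies the second.
\end{proof}

\section{$\lambda$-rings as a localization of 2-rigs}\label{sec:loc}

We prove Theorem \ref{C} by a method familiar from homotopy theory, using cell
complexes and cylinders. The cells are supplied by the Toeplitz algebra.

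\subsection{Cellular 2-rigs}

\begin{defn}
A map $\Q_0\to\Q$ is a \define{cellular extension} if it is a transfinite
composite of steps of two kinds:
\begin{itemize}
\item $\R\to\R\boxtimes\ksbar$, which freely adjoins an object;
\item $\R\to\R\{z\}$, which freely adjoins an object $a$ and an isomorphism
$z\oplus a\cong a$.
\end{itemize}
We call the objects adjoined in these steps the \define{generators}. A 2-rig is
\define{cellular} if it is a cellular extension of $\FinVect$.
\end{defn}

If $\Q$ is cellular then so is $\Q\boxtimes\Q$, with two copies of each
generator. Adjoining an isomorphism could in principle create unexpected
idempotents, and with them unexpected classes. The next lemma rules out such
classes.

\begin{lem}\label{lem:generate}
If $\Q$ is cellular, then $K(\Q)$ is generated as a $\lambda$-ring by the classes
of the generators.
\end{lem}

\begin{proof}
Consider the algebras $A=k[t_1^{\pm1},\dots,t_m^{\pm1}]\rtimes H$, where
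$H=S_{m_1}\times\dots\times S_{m_l}\subseteq S_m$ permutes the variables. They
are closed under tensor products, and they include $k$ and the algebras
$\Sym^n(\mathcal T/M)$. Call an $A$-module \define{induced} if it is induced from
a finite-dimensional representation of $H$. We prove by transfinite induction
that for every such $A$:
\begin{enumerate}
\item[(i)] $K_i(\Q\boxtimes A)=0$ for $i<0$;
\item[(ii)] $K(\Q\boxtimes A)$ is spanned by classes $[q\boxtimes P]$, where $P$
is induced and $q$ is a tensor product of Schur functors of generators.
\end{enumerate}
Taking $A=k$ then gives the lemma.

First let $\Q=\FinVect$. The algebra $A$ is a central localization of
$A_0=k[t_1,\dots,t_m]\rtimes H$. Both are noetherian of finite global dimension,
so (i) holds and $K(A_0)\to K(A)$ is onto. Quillen's theorem on filtered rings
\cite[\S6, Thm.~7]{Quillen} gives $K(A_0)\cong K(kH)$, which proves (ii).

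Both properties pass to unions. They pass from $\Q$ to $\Q\boxtimes\ksbar$, which
is a direct sum of copies of $\Q$ indexed by the objects $S_\mu x$.

Finally, suppose they hold for $\Q$. Proposition \ref{prop:filtration} filters
$\KK(\Q\{z\}\boxtimes A)$ with layers $\KK(\Q\boxtimes A_n)$, where
$A_n=\Sym^n(\mathcal T/M)\otimes A$ is again one of our algebras. So (i) holds
for $\Q\{z\}$. Every irreducible representation of $S_n\times H$ is a tensor
product of irreducible representations of the factors. Hence $K(\Q\boxtimes A_n)$
is spanned by classes $[q\boxtimes S_\mu b\boxtimes P]$, with $|\mu|=n$ and with
$q,P$ as in (ii). Such a class lifts to $[(q\otimes S_\mu a)\boxtimes P]$. By the
exact sequences
\[
K(\F_{n-1}\boxtimes A)\to K(\F_n\boxtimes A)\to K(\Q\boxtimes A_n),
\]
these lifts span $K(\Q\{z\}\boxtimes A)$.
\end{proof}

\begin{lem}[Lifting]\label{lem:lift}
Let $\Q_0\to\Q$ be a cellular extension of a cellular 2-rig, and let $\R$ have
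negatives. Let $f_0\maps\Q_0\to\R$ be a map of 2-rigs, and let
$\phi\maps K(\Q)\to K(\R)$ be a map of $\lambda$-rings that extends $K(f_0)$. Then
$f_0$ extends to a map $f\maps\Q\to\R$ with $K(f)=\phi$.
\end{lem}

\begin{proof}
We extend one cell at a time, sending each generator $g$ to an object of class
$\phi[g]$. By Lemma \ref{lem:generate}, this keeps the map on Grothendieck rings
compatible with $\phi$ at every stage.

For a free generator, any object of the right class will do. Consider a cell
$z\oplus a\cong a$. We have $[f(z)]=\phi[z]=0$, so $f(z)\oplus a'\cong a'$ for
some $a'\in\R$. Choose an object $a''$ of class $\phi[a]-[a']$, and send $a$ to
$a'\oplus a''$.
\end{proof}

\begin{lem}[Factorization]\label{lem:factor}
If $\R$ has negatives, every map $f\maps\Q_0\to\R$ factors as a cellular extension
$\Q_0\to\Q$ followed by a $K$-equivalence, where $\Q$ has negatives.
\end{lem}

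\begin{proof}
Form $\Q_1$ by adjoining one free generator for each element of $K(\R)$, and send
it to an object representing that element. Suppose given $f\maps\Q_j\to\R$ with
$j\ge1$. Form $\Q_{j+1}$ by attaching a cell $z\oplus a\cong a$ for every
$z\in\Q_j$ with $[f(z)]=0$. Each such $f(z)$ is stably isomorphic to $0$, so $f$
extends to $\Q_{j+1}$. Let $\Q=\bigcup\Q_j$.

Every element of $K(\R)$ is the image of the class of an object of $\Q_1$. Suppose
$y,y'\in\Q_j$ have the same class in $K(\R)$. Choose $y''\in\Q_1$ whose class in
$K(\R)$ is the negative of theirs. Then $y\oplus y''$ and $y'\oplus y''$ both have
class zero in $K(\Q_{j+1})$, so $[y]=[y']$ there. Thus $K(\Q)\to K(\R)$ is
bijective, and $\Q$ has negatives.
\end{proof}

\subsection{The localization theorem}

\begin{lem}\label{lem:homotopy}
Suppose $\Phi\maps\TRig\to\mathsf X$ inverts $K$-equivalences. If
$f,g\maps\R\to\R'$ satisfy $K(f)=K(g)$, then $\Phi(f)=\Phi(g)$.
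\end{lem}

\begin{proof}
By Proposition \ref{prop:plus} we may replace $f,g$ by the induced maps
$\R^+\to\R'^+$, and so assume that both 2-rigs have negatives. Apply Lemma
\ref{lem:factor} to $\FinVect\to\R$ and precompose with the resulting
$K$-equivalence. This lets us also assume that $\R$ is cellular.

Now use Lemma \ref{lem:factor} to factor the codiagonal $\nabla$ as
\[
\R\boxtimes\R\longrightarrow\C\xrightarrow{\;\pi\;}\R,
\]
where the first map is a cellular extension and $\pi$ is a $K$-equivalence. Let
$\iota_0,\iota_1\maps\R\to\C$ be the two inclusions. Then
$\pi\iota_0\cong1\cong\pi\iota_1$. Since $\Phi(\pi)$ is invertible,
$\Phi(\iota_0)=\Phi(\iota_1)$.

The maps $(f,g)$ and $f\nabla$ from $\R\boxtimes\R$ to $\R'$ agree on the classes
of all generators. By Lemma \ref{lem:generate} they agree on the Grothendieck
ring. So Lemma \ref{lem:lift}, with $\phi=K(f\pi)$, extends $(f,g)$ to a map
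$h\maps\C\to\R'$. Therefore
\[
\Phi(f)=\Phi(h)\Phi(\iota_0)=\Phi(h)\Phi(\iota_1)=\Phi(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $L$ be a $\lambda$-ring. Apply Proposition \ref{prop:realize} to
$K(\FinVect)=\Z\to L$, and then apply Lemma \ref{lem:factor}. This gives a
cellular 2-rig $\Q_L$ with negatives and an identification $K(\Q_L)=L$. By Lemma
\ref{lem:lift}, each map of $\lambda$-rings $\phi\maps L\to L'$ is induced by some
$\widetilde\phi\maps\Q_L\to\Q_{L'}$. By the same lemma, each 2-rig $\R$ fits into
a diagram of $K$-equivalences
\begin{equation}\label{eq:zigzag}
\Q_{K(\R)}\xrightarrow{\;q_\R\;}\R^+\xleftarrow{\;\eta_\R\;}\R
\end{equation}
that induces the identity of $K(\R)$.

For (1), set $\Psi(L)=\Phi(\Q_L)$ and $\Psi(\phi)=\Phi(\widetilde\phi)$. By Lemma
\ref{lem:homotopy}, this is independent of the choice of $\widetilde\phi$ and
defines a functor. We have isomorphisms
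\[
\Phi(\eta_\R)^{-1}\Phi(q_\R)\maps\Psi K(\R)\to\Phi(\R).
\]
Given $f\maps\R\to\R'$, the maps $f^+\circ q_\R$ and
$q_{\R'}\circ\widetilde{K(f)}$ agree on Grothendieck rings, so $\Phi$ identifies
them. Since $\eta$ is natural, our isomorphisms are natural in $\R$.

For (2), let $\tau\maps\Psi K\Rightarrow\Psi'K$. A transformation
$\Psi\Rightarrow\Psi'$ that induces $\tau$ must have component $\tau_{\Q_L}$ at
$L$. These components are natural, because every $\phi$ has a lift
$\widetilde\phi$. They induce $\tau$, by the naturality of $\tau$ along
\eqref{eq:zigzag}.
\end{proof}

\subsection{Conclusions}

Take $\mathsf X$ to be the category of sets in Theorem \ref{C}(2), and apply the
Yoneda lemma. We find that the natural operations $K(\R)^n\to K(\R)$ are exactly
the elements of $\Lambda^{\otimes n}$. Theorem \ref{C}(1) says more: any invariant
of 2-rigs that inverts $K$-equivalences, with values in any category, is an
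invariant of the $\lambda$-ring $K(\R)$.

Objects without duals are essential for Theorem \ref{C}. If every object of $\R$
has a dual, dimension gives a ring homomorphism $K(\R)\to\End(I)$. It is unchanged
by the Adams operation $\psi^2$, since $\dim S^2r-\dim\Lambda^2r=\dim r$. Now make
$\mathbb Q[y]$ into a $\lambda$-ring by setting $\psi^n(y)=y+v_2(n)$, where $v_2$
is the 2-adic valuation. For this $\lambda$-ring, a dimension would force $0=1$ in
$\End(I)$. So it does not come from a 2-rig with duals.

Two questions remain open here. We do not know whether the hypothesis on negative
$K$-groups can be removed from Proposition \ref{prop:realize}. And when every
object of $\R$ has a dual, we do not know whether the extension in Theorem \ref{B}
can be chosen to have duals as well.

\end{document}
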